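\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\Large\bfseries}{\S\thesection}{1em}{}[]

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\bF{\mathbb{F}}
\def\Fq{\mathbb{F}_q}
\def\PG{\mathrm{PG}}
\def\sS{\mathscr{S}}
\def\bE{\mathbb{E}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\title{Linear complete symmetric rank-distance codes of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear code is complete if it cannot be enlarged, as a linear code, without lowering its minimum distance $d$. Alnajjarine and Lavrauw classified the complete symmetric rank-distance (CSRD) codes in $M_{3\times 3}(\Fq)$, and asked when a CSRD code in $M_{n\times n}(\Fq)$ can fail to be maximum. For all $n$ and $q$, we determine the dimensions of the CSRD codes with $d=2$. We answer the question for all but finitely many triples $(n,d,q)$, including all those with $d<n$ and all those with $n$ even: for $n\geq 4$ and $d\geq 2$ there is a CSRD code which is not maximum. The triples left open have $d=n$ odd.
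\end{abstract}

\noindent\textbf{Keywords:} Complete Codes, Symmetric Rank-Distance Codes, Symplectic Semifields, Linear Systems of Quadrics

\section{Introduction}\label{intro}

Let $\sS_n=\sS_n(\Fq)$ be the space of symmetric matrices in $M_{n\times n}(\Fq)$, with the distance $\rank(A-B)$ studied by Delsarte in \cite{Delsarte}. In this paper a {\it code}, or {\it symmetric rank-distance (SRD) code}, is a nonzero $\Fq$-subspace $C$ of $\sS_n$. Its {\it minimum distance} $d$ is the least rank of a nonzero matrix in $C$. Schmidt \cite{Schmidt2010,Schmidt2015,Schmidt2020} proved that
\begin{equation}\label{bound}
\dim(C)\leq \kappa(n,d):=\begin{cases}
\frac{n(n-d+2)}{2} &\text{if } n-d \text{ is even},\\[1mm]
\frac{(n+1)(n-d+1)}{2} &\text{if } n-d \text{ is odd}.
\end{cases}
\end{equation}
Equality defines the {\it maximum symmetric rank-distance (MSRD) codes}. For recent constructions see \cite{TangZhou}, and for non-additive codes exceeding this size see \cite{MessiaZullo}.

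\begin{Definition}[\cite{AL}]
A code $C\subseteq\sS_n$ is {\rm complete}, or a {\rm CSRD code}, if every code in $\sS_n$ which properly contains $C$ has a smaller minimum distance.
\end{Definition}

Geometrically, a code of minimum distance $d$ is a subspace of $\PG(\sS_n)$ which avoids the points of rank less than $d$. The MSRD codes are the largest such subspaces, whereas the CSRD codes are only required to be maximal under inclusion.

Alnajjarine and Lavrauw \cite{AL} classified the CSRD codes for $n=3$. By their main theorems, for $d=2$ there are three equivalence classes when $q$ is odd, all of them MSRD. When $q\geq 4$ is even there are six classes, three of dimension $4$ (the MSRD codes) and three of dimension $3$. They also showed that for $n=d=3$ all CSRD codes are MSRD. In \cite[Section 6]{AL} they pose the problem of deciding when a CSRD code can fail to be an MSRD code, especially for $n>3$.

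The results known to us for $n>3$ concern $d=n$, where the MSRD codes are the spread sets of symplectic semifields. Lavrauw and Sheekey \cite{LS} classified the CSRD codes with $n=d=4$ and $q\leq 9$ by computer, and found codes which are not maximum for each such $q$. For $q$ odd, examples also appear in the work of \"Ozbudak and Pott \cite{OP} on non-extendable quadratic perfect nonlinear maps.

Our first result extends to every $n$ the part of the main theorems of \cite{AL} which concerns dimensions.

\begin{Theorem}\label{main2}
Let $n\geq 2$. A $k$-dimensional CSRD code in $M_{n\times n}(\Fq)$ of minimum distance $2$ exists if and only if
\[
\binom n2+1\leq k\leq \Big\lfloor \frac{n^2}{2}\Big\rfloor \quad (q \text{ odd}),\qquad\qquad
\binom n2\leq k\leq \Big\lfloor \frac{n^2}{2}\Big\rfloor \quad (q \text{ even}).
\]
\end{Theorem}

Our second result solves the problem from \cite{AL} for all but finitely many parameters. The case $d=1$ is trivial.

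\begin{Theorem}\label{main}
Let $2\leq d\leq n$. If $d=n\geq 5$ and $n$ is odd, assume that $q\geq (n-1)^2(n-2)^2$ or that $n\geq 10^4$. Then every CSRD code in $M_{n\times n}(\Fq)$ of minimum distance $d$ is an MSRD code if and only if either
\begin{itemize}
\item[(i)] $n=d=3$, or
\item[(ii)] $d=2$, $n\leq 3$ and $q$ is odd.
\end{itemize}
\end{Theorem}

So, within this range, the cases found in \cite{AL} are the only ones with $n\geq 3$ in which completeness forces a code to be maximum. We do not settle the finitely many triples with $d=n$ odd, $5\leq n<10^4$ and $q<(n-1)^2(n-2)^2$. Nor do we list equivalence classes for $n>3$.

Section \ref{pre} collects the facts which we use. The proofs are in Section \ref{mainsec}, where $d=2$, $3\leq d<n$ and $d=n$ are treated in turn. Section \ref{systems} contains an application to linear systems of quadrics, and Section \ref{comparison} compares our codes with the computations in \cite{LS}.

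\section{Preliminaries}\label{pre}

Vectors are columns, and a matrix $A\in\sS_n$ is identified with the bilinear form $u^TAv$. We fix a nontrivial additive character $\psi$ of $\Fq$, and $\Tr$ denotes the trace from an extension field to $\Fq$. Random elements of a finite set are uniformly distributed, and $\bE$ denotes the mean.

\subsection{Maximum codes}

We use Schmidt's results in the following form (see \cite{Schmidt2020}, in particular Theorem 4.3, for arbitrary $q$).

\begin{Theorem}[\cite{Schmidt2010,Schmidt2015,Schmidt2020}]\label{schmidt}
Let $1\leq d\leq n$ and let $q$ be any prime power. A code in $\sS_n(\Fq)$ of minimum distance at least $d$ has dimension at most $\kappa(n,d)$, and there is a code of minimum distance $d$ and dimension $\kappa(n,d)$.
\end{Theorem}

Each code lies in a CSRD code with the same minimum distance. To obtain a CSRD code which is not maximum, it is therefore enough to find a code which lies in no MSRD code with the same minimum distance.

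An MSRD code $M$ with $d=n$ will be called a {\it spread set}. It has dimension $n$, and so
\begin{equation}\label{spread}
\text{for each } v\neq 0, \text{ the map } M\to\Fq^n,\ A\mapsto Av, \text{ is bijective.}
\end{equation}

\subsection{Quadrics, curves and character sums}

The form $X_1Y_1+\dots+X_rY_r$ on $\Fq^{2r}$ has exactly $\prod_{i=0}^{r-1}(q^i+1)$ maximal totally singular subspaces. They have dimension $r$ and are called {\it generators} (see \cite{HT}).

By \cite{AP}, an absolutely irreducible projective plane curve of degree $n$ over $\Fq$, singular or not, has at least
\begin{equation}\label{weil}
q+1-(n-1)(n-2)\sqrt q
\end{equation}
rational points.

Let $q$ be odd, and let $\chi$ be the quadratic character of $L=\bF_{q^m}$, with $\chi(0)=0$. We need the standard evaluations (see \cite[Chapters 5 and 6]{LN})
\begin{align}
\sum_{s\in L}\chi\big((a-s)(b-s)\big)&=-1 &&(a\neq b),\label{jacobi}\\
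\sum_{x,y\in L}\psi\big(\Tr(\alpha x^2+2\beta xy+\gamma y^2)\big)&=\chi(\beta^2-\alpha\gamma)\,q^m &&(\beta^2\neq\alpha\gamma).\label{gauss}
\end{align}

\subsection{Geometric interpretation of codes without matrices of rank one}

The matrices of rank one in $\sS_n$ are the nonzero multiples of the matrices $xx^T$. Their points form the Veronese variety. Projecting it from a subspace $C$ of $\sS_n$ gives the quadratic map
\[
Q_C:\Fq^n\to\sS_n/C,\qquad x\mapsto xx^T+C.
\]
A quadratic map $Q:\Fq^n\to W$ is {\it anisotropic} if $Q(x)\neq0$ for $x\neq 0$. We call it {\it covering} if each vector of $W$ has the form $\lambda Q(x)$ with $\lambda\in\Fq^*$ and $x\in\Fq^n$.

\begin{Lemma}\label{dictionary}
A subspace $C$ of $\sS_n$ is maximal among the subspaces without matrices of rank one if and only if $Q_C$ is anisotropic and covering. Each anisotropic covering quadratic map $\Fq^n\to W$ is of the form $Q_C$, up to an isomorphism $W\cong\sS_n/C$.
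\end{Lemma}
\begin{proof}
The subspace $C$ has no matrix of rank one precisely when $Q_C$ is anisotropic. In that case, for $B\notin C$, the space $C+\langle B\rangle$ has a matrix of rank one precisely when $B+C=\lambda Q_C(x)$ for some $\lambda$ and $x$. For the last statement write $Q(x)=\sum_{i\leq j}x_ix_jw_{ij}$, and let $C$ be the kernel of the surjective linear map $(a_{ij})\mapsto\sum_{i\leq j}a_{ij}w_{ij}$.
\end{proof}

\section{$\Fq$-linear CSRD codes in $M_{n\times n}(\Fq)$}\label{mainsec}

\subsection{Minimum distance $d=2$}

We begin with the constructions. The second one is a block construction; compare the block product used for non-additive codes in \cite{MessiaZullo}.

\begin{Lemma}\label{maps}
Let $1\leq r\leq n\leq 2r$. If $q$ is odd and $r$ is even, assume that $n>r$. Then there is an anisotropic covering quadratic map $\Fq^n\to\Fq^r$.
\end{Lemma}
\begin{proof}
Suppose that $q$ is even or $r$ is odd. Choose an $n$-dimensional $\Fq$-space $V$ with $\bF_{q^r}\subseteq V\subseteq\bF_{q^{2r}}$, and let $Q:V\to\bF_{q^r}$ be the norm $x\mapsto x^{q^r+1}$. This map is quadratic and anisotropic, and $Q(x)=x^2$ on $\bF_{q^r}$. Each element of $\bF_{q^r}$ is a square times an element of $\Fq^*$, so $Q$ is covering.

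Suppose that $q$ is odd and $r$ is even. Then $r-1\leq n-2\leq 2(r-1)$, and the first case gives an anisotropic covering map $Q_1:\Fq^{n-2}\to\Fq^{r-1}$. The map
\[
Q:\Fq^{n-2}\times\bF_{q^2}\to\Fq^{r-1}\times\Fq,\qquad (x,y)\mapsto (Q_1(x),y^{q+1}),
\]
is anisotropic. Given $(w,s)$, write $w=\lambda Q_1(x)$ with $\lambda\neq 0$, and choose $y$ with $y^{q+1}=s/\lambda$. Then $(w,s)=\lambda Q(x,y)$.
\end{proof}

The first paragraph of the next proof is the counting argument used for $n=3$ in \cite[Section 3.1]{AL}.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $C$ be a CSRD code with $d=2$ and codimension $r=\binom{n+1}2-k$. By Theorem \ref{schmidt}, $k\leq\kappa(n,2)=\lfloor n^2/2\rfloor$, that is, $r\geq n/2$. By Lemma \ref{dictionary}, $Q_C$ induces a surjection $\PG(n-1,q)\to\PG(r-1,q)$, and so $r\leq n$. If $q$ is odd, a matrix of rank two in $C$ can be written as $\lambda xx^T+\mu yy^T$, with $x,y$ independent and $\lambda\mu\neq0$. The surjection is then not injective, and $r<n$. These are the stated bounds on $k$.

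Conversely, let $r$ satisfy these bounds, and let $C$ be the subspace given by Lemmas \ref{maps} and \ref{dictionary}. It remains to see that $C$ contains a matrix of rank two. If $r<n$, two distinct points $\langle x\rangle$, $\langle y\rangle$ have the same image in $\PG(r-1,q)$, and $xx^T-\lambda yy^T\in C$ for some $\lambda\neq 0$. If $r=n$, then $q$ is even and the map constructed in Lemma \ref{maps} is $x\mapsto x^2$. This map is additive, so $C$ contains $(x+y)(x+y)^T-xx^T-yy^T=xy^T+yx^T$, which has rank two for independent $x,y$.
\end{proof}

\subsection{Minimum distance $3\leq d<n$}

For $n'<n$ we embed $\sS_{n'}$ in $\sS_n$ as the upper left block. We show that an MSRD code of a suitable smaller order has only small extensions. Gow \cite{Gow} uses a similar embedding to obtain maximal constant rank subspaces.

\begin{Theorem}\label{middle}
Let $3\leq d<n$. There is a CSRD code in $M_{n\times n}(\Fq)$ of minimum distance $d$ and dimension at most
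\[
\kappa(n,d)-(n-d)\ \text{ if } n-d \text{ is odd},\qquad \kappa(n,d)-(n-d-1)\ \text{ if } n-d \text{ is even}.
\]
In particular, this code is not an MSRD code.
\end{Theorem}
\begin{proof}
(i) Let $n-d=2e-1$, and let $D\subseteq\sS_{n-1}$ be an MSRD code of minimum distance $d$, so that $\dim D=(n-1)e$. Let $C\subseteq\sS_n$ be any code of minimum distance $d$ containing $D$. We claim that each matrix in $C$ of the form
\[
B=\begin{bmatrix}B'&x\\x^T&0\end{bmatrix},\qquad B'\in\sS_{n-1},
\]
belongs to $D$. If $x=0$, this holds because $D$ is maximum.

Suppose that $x\neq0$, and let $H$ be the hyperplane $x^\perp$ of $\Fq^{n-1}$. In a basis of $\Fq^{n-1}$ extending a basis of $H$, elementary row and column operations give
\[
\rank(B+A)=2+\rank\big((B'+A)|_H\big)\qquad\text{for all }A\in D.
\]
So each form $(B'+A)|_H$ has rank at least $d-2\geq1$. The same holds for $A|_H$ with $0\neq A\in D$, since restriction to a hyperplane lowers the rank by at most two. Hence $B'|_H$ and the forms $A|_H$ span a code in $\sS_{n-2}$ of dimension $(n-1)e+1$ and minimum distance at least $d-2$. As $\kappa(n-2,d-2)=(n-1)e$, this contradicts Theorem \ref{schmidt}, and the claim follows.

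By the claim, $\dim C\leq (n-1)e+1=\kappa(n,d)-(n-d)$.

(ii) Let $n-d=2e\geq2$, and let $C\subseteq\sS_n$ be any code of minimum distance $d$ containing an MSRD code $D\subseteq\sS_{n-2}$ of minimum distance $d$. Part (i) applies to $C\cap\sS_{n-1}$. Since $\sS_{n-1}$ has codimension $n$ in $\sS_n$,
\[
\dim C\leq \kappa(n-1,d)-(n-1-d)+n=\kappa(n,d)-(n-d-1).
\]
In both cases we may take for $C$ a CSRD code containing $D$.
\end{proof}

\subsection{Minimum distance $d=n$}

Here we need a space of nonsingular symmetric matrices (together with zero) which lies in no spread set. The argument depends on the parity of $n$.

\subsubsection{Codes of even order}

For $q$ even, the following familiar observation suffices.

\begin{Lemma}\label{alternating}
For $q$ even, a spread set contains no nonzero alternating matrix. In particular, if $n$ is also even, the code spanned by a nonsingular alternating matrix lies in no spread set.
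\end{Lemma}
\begin{proof}
If the spread set $M$ contains such a matrix, then the diagonals of its elements form a proper subspace of $\Fq^n$. Every element of $\Fq$ is a square, so there is a vector $v\neq0$ with $v^TAv=\sum_i a_{ii}v_i^2=0$ for all $A\in M$. This contradicts (\ref{spread}).
\end{proof}

Now let $q$ be odd and $n=2m$. For $A\in\sS_n$ put $g(A)=\sum_{v\in\Fq^n}\psi(v^TAv)$. We first prove an identity which holds in every spread set, and then construct a code which violates it.

\begin{Lemma}\label{identity}
Let $M$ be a spread set, and let $C_0$ be an $m$-dimensional subspace of $M$ with $g(A)=q^m$ for all nonzero $A\in C_0$. Then $\sum_{A\in C_0}g(B+A)=-q^m$ for each $B\in M\setminus C_0$.
\end{Lemma}
\begin{proof}
For $v\in\Fq^n$ let $f_v$ be the linear form $A\mapsto v^TAv$ on $M$. If $f_u=f_v$, then $(u-v)^TA(u+v)=0$ for all $A\in M$, and so $u=\pm v$ by (\ref{spread}). Let $C_0^\perp\subseteq M^*$ be the annihilator of $C_0$, and put $Z=\{v: f_v\in C_0^\perp\}$. For all $B\in M$,
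\[
\sum_{A\in C_0}g(B+A)=q^m\sum_{v\in Z}\psi(f_v(B)).
\]
Taking $B=0$ gives $q^{2m}+(q^m-1)q^m=q^m|Z|$, so $|Z|=2q^m-1=2|C_0^\perp|-1$. Therefore, as $v$ runs through $Z$, the form $f_v$ equals zero once and each other element of $C_0^\perp$ twice. For $B\notin C_0$ the last sum is thus $2\sum_{f\in C_0^\perp}\psi(f(B))-1=-1$.
\end{proof}

Let $L=\bF_{q^m}$, with quadratic character $\chi$. For an $\Fq$-affine map $\ell:L\to L$ define
\[
N(\ell)=|\{a\in L: a^2=\ell(a)\}|,\qquad h(\ell)=1+\sum_{a\in L}\chi(a^2-\ell(a)).
\]

\begin{Lemma}\label{affine}
For $q$ odd and $m\geq2$, there is an $\Fq$-affine map $\ell$ with $N(\ell)=0$ and $h(\ell)\neq0$.
\end{Lemma}
\begin{proof}
Let $\ell$ be a random affine map, and put $\xi_a=\chi(a^2-\ell(a))$. The values $\ell(a)$ are uniform and pairwise independent. Hence $\bE\xi_a=0$, $\bE\xi_a^2=1-q^{-m}$ and $\bE h^2=q^m$.

Next we compute $\bE(h^2N)$. For each $b\in L$, the event $\ell(b)=b^2$ has probability $q^{-m}$. Conditionally on it, $\ell'(a)=\ell(a+b)-2ab-b^2$ is a random linear map. Moreover $h(\ell')=h(\ell)$, because $a^2-\ell'(a)=(a+b)^2-\ell(a+b)$. So $\bE(h^2N)$ equals the mean of $h^2$ over all linear maps.

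For a random linear map we have $\xi_0=0$, all $\xi_a$ have mean zero, and $\xi_a$, $\xi_b$ are independent whenever $a,b$ are linearly independent over $\Fq$. For $a\neq0$ and $c\in\Fq^*$,
\[
\xi_a\xi_{ca}=\chi(c)\,\chi\big((a^2-\ell(a))(ca^2-\ell(a))\big).
\]
By (\ref{jacobi}) this has mean $-\chi(c)q^{-m}$ if $c\neq1$, and it has mean $1-q^{-m}$ if $c=1$. With $\sigma=\sum_{c\in\Fq^*}\chi(c)$, we obtain $\bE(h^2N)=1+(q^m-1)(1-\sigma q^{-m})$. Hence, for a random affine map,
\begin{equation}\label{secondmoment}
\bE\big(h^2(1-N)\big)=(1-q^{-m})\sigma .
\end{equation}

Assume that the lemma is false. Then $h^2(1-N)\leq0$ for every $\ell$. If $m$ is even, then $\sigma=q-1$, which contradicts (\ref{secondmoment}). So $m\geq3$ is odd and $\sigma=0$, and (\ref{secondmoment}) forces $h(\ell)=0$ whenever $N(\ell)\geq2$.

Choose $\theta\in L$ with $1,\theta,\theta^2$ linearly independent, and let $\ell$ be random subject to $\ell(0)=0$, $\ell(1)=1$ and $\ell(\theta)=\theta^2$. Then $N(\ell)\geq3$, so $h(\ell)=0$. For $a\notin\langle1,\theta\rangle$ the value $\ell(a)$ is still uniform. Taking means therefore gives
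\[
0=1+\sum_{s,t\in\Fq}\chi\big((s^2-s)+2st\,\theta+(t^2-t)\theta^2\big).
\]
The argument of $\chi$ vanishes exactly for $(s,t)=(0,0),(1,0),(0,1)$. The sum thus consists of $q^2-3$ terms $\pm1$, and is even. This is a contradiction.
\end{proof}

\begin{Theorem}\label{even}
Let $q$ be odd and let $n\geq4$ be even. There is a code in $\sS_n(\Fq)$ of minimum distance $n$ and dimension $n/2+1$ which lies in no spread set.
\end{Theorem}
\begin{proof}
Identify $\Fq^n$ with $L^2$. For $\alpha,\beta,\gamma\in L$, let $[\alpha,\beta,\gamma]$ be the symmetric bilinear form
\[
\big((x,y),(x',y')\big)\mapsto\Tr\big(\alpha xx'+\beta(xy'+yx')+\gamma yy'\big).
\]
It is nonsingular if and only if $\beta^2\neq\alpha\gamma$. With $\ell$ as in Lemma \ref{affine}, put
\[
C_0=\{[0,a,\ell(a)-\ell(0)]:a\in L\},\qquad B=[1,0,\ell(0)],\qquad C=C_0+\langle B\rangle .
\]
By (\ref{gauss}), each nonzero $A\in C_0$ is nonsingular with $g(A)=q^m$. The elements $[1,a,\ell(a)]$ of $B+C_0$ are nonsingular because $N(\ell)=0$. So $C$ has dimension $m+1$ and minimum distance $n$. Again by (\ref{gauss}),
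\[
\sum_{A\in C_0}g(B+A)=q^m(h(\ell)-1)\neq-q^m .
\]
By Lemma \ref{identity}, no spread set contains $C$.
\end{proof}

\subsubsection{Codes of odd order over large fields}

\begin{Theorem}\label{largeq}
Let $n\geq5$ be odd and $q\geq(n-1)^2(n-2)^2$. There is a $2$-dimensional CSRD code in $M_{n\times n}(\Fq)$ of minimum distance $n$.
\end{Theorem}
\begin{proof}
Let $\bF_{q^2}=\Fq(\alpha)$ and $\bF_{q^{n-2}}=\Fq(\beta)$. On $\bF_{q^2}\oplus\bF_{q^{n-2}}$ consider the forms
\[
A_0=\Tr(xx')+\Tr(yy'),\qquad A_1=\Tr(\alpha xx')+\Tr(\beta yy').
\]
Then $\det(X_0A_0+X_1A_1)=f_2f_{n-2}$, where $f_i$ is an irreducible binary form of degree $i$. So $C=\langle A_0,A_1\rangle$ has minimum distance $n$.

Suppose that $C$ is not complete. Then, for some $B$, the form $F=\det(X_0A_0+X_1A_1+X_2B)$ has no zero in $\PG(2,q)$. If $F$ were reducible over $\Fq$, setting $X_2=0$ would show that it has a quadratic factor. But every conic has a rational point. Hence $F$ is irreducible over $\Fq$, and the Frobenius map permutes the absolutely irreducible components of the curve $F=0$ in a single cycle. Their number $e$ divides $n$.

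A zero of $f_2$ on the line $X_2=0$ is a simple zero of $f_2f_{n-2}$, so it lies on only one component. This point, and hence this component, is fixed by the square of the Frobenius map. Thus $e$ divides $2$, and $e=1$ because $n$ is odd. By (\ref{weil}) the curve has a rational point, a contradiction.
\end{proof}

\subsubsection{Codes of large order over arbitrary fields}

In this part the code is chosen at random, and we exclude all its possible extensions by a union bound. This requires a very small upper bound on the probability that all matrices in a large family are nonsingular. We derive it from a high moment. The use of high moments, once a few exceptional directions have been set aside, follows the approach of Ellis, Kindler and Lifshitz \cite{EKL} to functions on spaces of linear maps. We do not rely on their results.

Let $V=\Fq^m$ and $\Lambda=\{\lambda\in\Fq:2\lambda=0\}$. Thus $\Lambda=\{0\}$ for $q$ odd and $\Lambda=\Fq$ for $q$ even. For $T\in\sS_m$, $\lambda\in\Lambda$ and $w\in V$, the function
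\[
\phi[T,\lambda,w]:x\mapsto\psi\big(x^TT(\lambda x+w)\big)
\]
is a character of $(V,+)$.

\begin{Definition}
Let $r$ be a positive even integer, and let $(T_a)_{a\in E}$ be a finite nonempty family in $\sS_m$. A vector $w\in V$ is {\rm $r$-heavy} for this family if there are $\lambda\in\Lambda$ and a character $\phi$ of $V$ such that $\phi[T_a,\lambda,w]=\phi$ for more than $q^{-6r}|E|$ indices $a$.
\end{Definition}

\begin{Lemma}\label{generator}
Let $0\leq\eta\leq1$, and let $c:V\times V\to\mathbb{C}$ satisfy $|c|\leq1$, $c(u,v)=c(v,u)$ and
\[
\bE_{x\in V}|c(x,\lambda x+w)|\leq\eta\qquad\text{for all }\lambda\in\Lambda,\ w\in V.
\]
Let $z_1,\dots,z_m$ be independent random vectors in a generator $\Gamma$ of $X_1Y_1+\dots+X_rY_r$, and put $u_i=(X_i(z_1),\dots,X_i(z_m))^T$ and $v_i=(Y_i(z_1),\dots,Y_i(z_m))^T$. Then
\[
\bE\prod_{i=1}^r|c(u_i,v_i)|\leq\eta^{r/3}.
\]
\end{Lemma}
\begin{proof}
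We regard the $X_i$ and $Y_i$ as elements of the dual space $\Gamma^*$. Evaluating linearly independent elements of $\Gamma^*$ at $z_1,\dots,z_m$ gives independent random vectors in $V$.

(i) We may assume that $X_1,\dots,X_r$ is a basis of $\Gamma^*$. Indeed, let $J$ be a maximal set such that the $X_i$, $i\in J$, are independent. Suppose that $z\in\Gamma$ is annihilated by the $X_i$ with $i\in J$ and the $Y_i$ with $i\notin J$. Then all $X_i(z)$ vanish. As $z$ is orthogonal to $\Gamma$, we get $\sum_{i\in J}Y_i(z)X_i=0$ in $\Gamma^*$, and so $z=0$. It now suffices to interchange $X_i$ and $Y_i$ for $i\notin J$.

(ii) For $I\subseteq\{1,\dots,r\}$ put $W=\langle X_i,Y_i:i\in I\rangle\subseteq\Gamma^*$. Call $j\notin I$ {\it free} if, for some $\lambda\in\Lambda$,
\[
X_j\notin W+\langle Y_j-\lambda X_j\rangle\quad\text{or}\quad Y_j\notin W+\langle X_j-\lambda Y_j\rangle .
\]
In the first case $u_j$ is uniform, and independent of the tuple formed by $w=v_j-\lambda u_j$ and the pairs $(u_i,v_i)$, $i\in I$. The second case is symmetric. So, if $j$ is free, the conditional mean of $|c(u_j,v_j)|$ given these pairs is at most $\eta$. Starting from $I=\emptyset$, we adjoin free indices one at a time for as long as possible. This bounds the mean of the product by $\eta^{|I|}$ for the final set $I$.

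(iii) It remains to show that $|I|\geq r/3$ when no index is free. If $j\notin I$ is not free, then either $X_j,Y_j\in W$, or $q$ is odd and $Y_j-\lambda_jX_j\in W$ for some $\lambda_j\neq0$. For $q$ even this gives $W=\Gamma^*$, and so $2|I|\geq r$.

For $q$ odd, put $\lambda_j=1$ when $X_j,Y_j\in W$. The subspace $\Gamma'$ of $\Gamma$ defined by $X_i=0$, $i\in I$, has dimension $r-|I|$, and the form $\sum_{j\notin I}\lambda_jX_j^2$ is nondegenerate on $\Gamma'$. On the common kernel of $W$, which is a subspace of $\Gamma'$ of dimension at least $r-2|I|$, this form equals $\sum_iX_iY_i=0$. Hence $r-2|I|\leq(r-|I|)/2$, as required.
\end{proof}

\begin{Lemma}\label{moment}
Suppose that all $r$-heavy vectors for $(T_a)_{a\in E}$ lie in a subspace $U$ of $V$ with $2\dim U\leq m-2$. For a random $R\in\sS_m$, the probability that $R+T_a$ is nonsingular for all $a\in E$ is at most $q^{-r(r-3)/2}$.
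\end{Lemma}
\begin{proof}
Consider the subspaces
\[
W_\infty=U\times V,\qquad W_\lambda=\{(x,\lambda x+w):x\in V,\ w\in U\}\quad(\lambda\in\Lambda)
\]
of $V\times V$. Any two of them meet in $U\times U$. Let $\Omega$ be the complement of their union. It is invariant under $(u,v)\mapsto(v,u)$ and under $(u,v)\mapsto(-u,v)$. Define $c(u,v)=\bE_{a\in E}\,\psi(u^TT_av)$ on $\Omega$, and $c(u,v)=0$ elsewhere. Then
\[
\Phi(R)=q^{-m}\sum_{u,v\in V}c(u,v)\psi(u^TRv)=q^{-m}\,\bE_{a\in E}\sum_{(u,v)\in\Omega}\psi\big(u^T(R+T_a)v\big)
\]
is a real number.

(i) We show that $\Phi(R)\leq-1/2$ if all $R+T_a$ are nonsingular. For a nonsingular $A\in\sS_m$, the sum of $\psi(u^TAv)$ over each of $V\times V$, $W_\infty$ and $W_0$ equals $q^m$. The sum over any $W_\lambda$ is $\sum_{w\in U}\sum_{x\in V}\phi[A,\lambda,w](x)\geq0$. Therefore
\[
\sum_{(u,v)\in\Omega}\psi(u^TAv)\leq q^m-2q^m+|\Lambda||U|^2\leq-q^m+q^{m-1}\leq-q^m/2 .
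\]

(ii) The function $c$ satisfies the hypotheses of Lemma \ref{generator} with $\eta=q^{-3r}$. If $w\in U$, then $c(x,\lambda x+w)=0$ for all $x$. If $w\notin U$, let $p_\phi$ be the proportion of $a\in E$ with $\phi[T_a,\lambda,w]=\phi$. As $w$ is not heavy, $p_\phi\leq q^{-6r}$, and the orthogonality of characters gives
\[
\bE_x|c(x,\lambda x+w)|^2\leq\bE_x\Big|\sum_\phi p_\phi\phi(x)\Big|^2=\sum_\phi p_\phi^2\leq q^{-6r}.
\]
The Cauchy--Schwarz inequality now gives the assertion.

(iii) Expanding the power yields
\[
\bE\,\Phi(R)^r=q^{-mr}\sum\ \prod_{i=1}^rc(u_i,v_i),
\]
where the sum is over the tuples $(u_1,v_1,\dots,u_r,v_r)$ such that $\sum_iu_i^TRv_i=0$ for all $R\in\sS_m$. Let $z_1,\dots,z_m\in\Fq^{2r}$ be the rows of the matrix with columns $u_1,v_1,\dots,u_r,v_r$. Letting $R$ run through the standard basis of $\sS_m$, we see that the $z_j$ are singular and pairwise orthogonal for $\sum_iX_iY_i$. So they lie in a common generator. Each generator contains $q^{mr}$ tuples $(z_1,\dots,z_m)$, and the number of generators is at most $q^{r(r+1)/2}$. By (ii) and Lemma \ref{generator},
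\[
\bE\,\Phi(R)^r\leq q^{r(r+1)/2}\,q^{-r^2}.
\]
Since $r$ is even, (i) and Markov's inequality bound the required probability by $2^r\,\bE\,\Phi(R)^r\leq q^{-r(r-3)/2}$.
\end{proof}

For the next two lemmas we fix an integer $t\geq166$, and we take $r=2t$ and $m\in\{20t-1,20t\}$.

\begin{Lemma}\label{heavy}
Let $K_0$ be an $\Fq$-space of dimension $14t$, let $E\subseteq K_0$ with $|E|\geq q^{14t-3}$, and let $T_a\in\sS_m$ for $a\in E$. Let $R:K_0\to\sS_m$ be a random linear map. The probability that the $r$-heavy vectors for $(T_a+R(a))_{a\in E}$ span a space of dimension at least $3t$ is at most $q^{-17t^3}$.
\end{Lemma}
\begin{proof}
Fix linearly independent vectors $w_1,\dots,w_{3t}\in V$, elements $\lambda_i\in\Lambda$ and characters $\phi_i$ of $V$. There are at most $q^{3t(2m+1)}\leq q^{3t(40t+1)}$ such choices. Let $V'$ be a complement of $\langle w_1,\dots,w_{3t}\rangle$ in $V$, so that $\dim V'\geq17t-1$. Condition on the restrictions of all $R(a)$ to $V'\times V'$. The linear maps
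\[
\rho_i:K_0\to(V')^*,\qquad \rho_i(a)(x)=x^TR(a)w_i\qquad(1\leq i\leq 3t),
\]
remain uniform and independent. The equation
\begin{equation}\label{prescribed}
\phi[T_a+R(a),\lambda_i,w_i]=\phi_i,
\end{equation}
restricted to $V'$, determines the value $\rho_i(a)$.

If (\ref{prescribed}) holds for more than $q^{-6r}|E|\geq q^{2t-3}$ vectors $a$, then it holds for $2t-2$ linearly independent ones. So $\rho_i$ takes the prescribed values on some such tuple, and this has probability at most
\[
q^{14t(2t-2)}\,q^{-(17t-1)(2t-2)}=q^{-(3t-1)(2t-2)}.
\]
Multiplying over $i$ and summing over all choices, we obtain the bound $q^{-e}$ with
\[
e=3t\big((3t-1)(2t-2)-40t-1\big)=18t^3-144t^2+3t\geq17t^3.\qedhere
\]
\end{proof}

\begin{Lemma}\label{key}
Let $K=\Fq^{20t}$, let $E\subseteq K$ with $|E|\geq|K|/4$, and let $T_a\in\sS_m$ for $a\in E$. For a random linear map $R:K\to\sS_m$, the probability that $T_a+R(a)$ is nonsingular for all $a\in E$ is at most $q^{-1900t^2}$.
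\end{Lemma}
\begin{proof}
Fix a subspace $K_0$ of $K$ of dimension $14t$. The set $E$ has density at least $1/8$ in at least $1/8$ of the $q^{6t}$ cosets of $K_0$. Since $1/8\geq q^{-3}$, there are vectors $b_1,\dots,b_{6t-3}$, linearly independent modulo $K_0$, such that each set $E_i=\{a\in K_0:b_i+a\in E\}$ has at least $q^{14t-3}$ elements.

First choose the restriction of $R$ to $K_0$, and consider the families
\[
\mathcal{T}_i=\big(T_{b_i+a}+R(a)\big)_{a\in E_i},\qquad 1\leq i\leq 6t-3.
\]
By Lemma \ref{heavy}, outside an event of probability at most $6t\,q^{-17t^3}$, the heavy vectors for each $\mathcal{T}_i$ span a space of dimension less than $3t$. In that case Lemma \ref{moment} applies to each $\mathcal{T}_i$ and the matrix $R(b_i)$. The matrices $R(b_i)$ are uniform, and independent of each other and of $R|_{K_0}$. Hence the required probability is at most
\[
6t\,q^{-17t^3}+q^{-(6t-3)t(2t-3)}.
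\]
For $t\geq166$ we have $(6t-3)t(2t-3)\geq(12t-24)t^2\geq1968t^2$, and the first term is also at most $q^{-1968t^2}$. The lemma follows.
\end{proof}

\begin{Theorem}\label{largen}
Let $n\geq10^4$, and let $q$ be any prime power. There is a code in $\sS_n(\Fq)$ of minimum distance $n$ and dimension $20\lfloor n/60\rfloor$ which lies in no spread set.
\end{Theorem}
\begin{proof}
Put $t=\lfloor n/60\rfloor\geq166$, $k=20t$ and $K=\Fq^k$. Since $n-2k\geq k$, Theorem \ref{schmidt} provides linear maps $P_1:K\to\sS_k$ and $P_2:K\to\sS_{n-2k}$ whose values at nonzero vectors are nonsingular. For a linear map $R:K\to\sS_k$ put
\[
A_R(a)=\begin{bmatrix}0&0&P_1(a)\\0&P_2(a)&0\\P_1(a)&0&R(a)\end{bmatrix},\qquad C_R=\{A_R(a):a\in K\}.
\]
As $\det A_R(a)=\pm\det P_1(a)^2\det P_2(a)$, each $C_R$ is a $k$-dimensional code of minimum distance $n$.

Let $H$ be the span of the first $n-k$ standard basis vectors. For $z\in\Fq^n$ put $H_z=H+\langle z\rangle$. For $B\in\sS_n$ let $E(B,z,R)$ be the set of those $a\in K$ for which $B+A_R(a)$ is nondegenerate on $H_z$. Call the pair $(B,z)$ a {\it witness} for $R$ if $|E(B,z,R)|\geq|K|/4$ and $B+A_R(a)$ is nonsingular for all $a\in E(B,z,R)$.

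(i) If $C_R$ lies in a spread set $M$, then $R$ has a witness.

By (\ref{spread}), a nonzero $y\in H$ belongs to the radical of $A|_H$ for a proportion $1/|H|$ of the matrices $A\in M$. The mean size of this radical is therefore less than $2$. Let $p_i$ be the proportion of $A\in M$ for which it has dimension $i$. Then $p_0+2p_1+4(1-p_0-p_1)<2$, and so $p_0\geq1/4$ or $p_1\geq1/2$.

If $A\in M$ has radical $\langle y\rangle\neq 0$ on $H$, then $A\neq0$, so $Ay\neq0$. Such a matrix is nondegenerate on $H_z$ whenever $z^TAy\neq0$, which is the case for at least half of all vectors $z$. In either case we find a vector $z$ (namely $z=0$ if $p_0\geq1/4$) such that at least a quarter of the matrices in $M$ are nondegenerate on $H_z$. The same then holds in some coset $B+C_R\subseteq M$. The matrices in question are nonzero, hence nonsingular, and so $(B,z)$ is a witness.

(ii) A given pair $(B,z)$ is a witness for a random $R$ with probability at most $q^{-1900t^2}$.

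Put $m=n-\dim H_z\in\{k-1,k\}$. The matrices in $\sS_n$ whose kernel contains $H_z$ form a space $\mathcal{N}\cong\sS_m$. They vanish outside the lower right $k\times k$ block, so we may view $\mathcal N$ as a subspace of $\sS_k$. We can then write $R=R_0+R_1$, where $R_0:K\to\sS_k$ and $R_1:K\to\mathcal{N}$ are independent random linear maps. Condition on $R_0$. The set $E=E(B,z,R)$ does not depend on $R_1$, and we may assume that $|E|\geq|K|/4$.

Take a basis of $\Fq^n$ extending a basis of $H_z$. In this basis $R_1$ is a random linear map into the lower right block $\sS_m$. For $a\in E$, the matrix $B+A_R(a)$ is nonsingular if and only if the Schur complement of its restriction to $H_z$ is nonsingular. This complement equals $T_a+R_1(a)$, where $T_a\in\sS_m$ does not depend on $R_1$. So (ii) follows from Lemma \ref{key}.

Finally, the number of pairs $(B,z)$ is $q^{n(n+3)/2}$, and $n(n+3)/2\leq(61t)^2/2<1900t^2$. By (ii) some $R$ has no witness, and by (i) the code $C_R$ lies in no spread set.
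\end{proof}

\subsection{The parameters for which all CSRD codes are maximum}

\begin{proof}[Proof of Theorem \ref{main}]
For $d=2$, Theorem \ref{main2} allows only one dimension if and only if $q$ is odd and $n\leq3$. For $3\leq d<n$ we apply Theorem \ref{middle}. For $d=n\geq4$ even we apply Lemma \ref{alternating} or Theorem \ref{even}, and for $d=n\geq5$ odd we apply Theorem \ref{largeq} or Theorem \ref{largen}.

The remaining case $n=d=3$ is in \cite[Section 3.2]{AL}; we recall a reason which is valid for all $q$. The points of rank three in $\PG(\sS_3)$ form one orbit under congruence, so each lies in a spread set. If $\langle A,B\rangle$ is a $2$-dimensional code of minimum distance $3$, then $G=A^{-1}B$ has no eigenvalue in $\Fq$. Hence $\Fq[G]$ is a field of order $q^3$, and $A\,\Fq[G]=\langle A,B,BA^{-1}B\rangle$ is a spread set.
\end{proof}

\section{Impact on linear systems of quadrics in $\PG(n-1,q)$}\label{systems}

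The {\it base} of a linear system of quadrics in $\PG(n-1,q)$ is the set of points of $\PG(n-1,q)$ common to its members. It is shown in \cite[Section 4]{AL} that a net of conics with empty base contains a pencil with empty base, provided that it contains a pair of real or conjugate lines. In any number of variables, we can now say in which dimensions a system with empty base need not contain a smaller one.

\begin{Corollary}
Let $n\geq2$. The following are equivalent.
\begin{itemize}
\item[(i)] There is a linear system of quadrics in $\PG(n-1,q)$, of projective dimension $r-1$, whose base is empty while each proper subsystem has a nonempty base.
\item[(ii)] We have $n/2\leq r\leq n$, and $r<n$ if $q$ is odd and $n$ is even.
\end{itemize}
\end{Corollary}
\begin{proof}
Pair the quadratic form $f=\sum_{i\leq j}b_{ij}X_iX_j$ with $(a_{ij})\in\sS_n$ by $\sum_{i\leq j}b_{ij}a_{ij}$. The pairing of $f$ with $xx^T$ is $f(x)$. So the systems in (i) are the annihilators of the subspaces $C$ of codimension $r$ described in Lemma \ref{dictionary}, and (ii) implies (i) by Lemma \ref{maps}.

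Conversely, we have $n/2\leq r\leq n$ as in the proof of Theorem \ref{main2}. Let $r=n$ be even and $q$ odd. By Theorem \ref{main2}, the code $C$, of dimension $\binom n2$, has minimum distance at least $3$. This is impossible for $n=2$, and also for $n\geq4$, where $\kappa(n,3)=\binom n2-1$.
\end{proof}

\section{Comparison with the classification by Lavrauw and Sheekey}\label{comparison}

For $n=d=4$ and odd $q\leq9$, the computations in \cite[Table 2]{LS} show that the CSRD codes which are not maximum have dimension $3$. The code in Theorem \ref{even} has dimension $3$ when $n=4$. As it lies in no spread set, it is itself complete. Thus $3$-dimensional CSRD codes with $n=d=4$ exist for every odd $q$. For $q=2,4,8$, the same table also has one class of $2$-dimensional CSRD codes. Its representative for $q=8$ consists of alternating matrices, and these are excluded from spread sets by Lemma \ref{alternating}.

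\section{Final Remarks}

We expect Theorem \ref{main} to hold without its extra hypothesis, but we have not proved this. The smallest case which our arguments do not cover is $(n,d,q)=(5,5,2)$. The constant $10^4$ has not been optimised. However, the proof of Theorem \ref{largen} compares an exponent which is cubic in $n$ with a quadratic one, and it is not suited to small $n$.

For $d\geq3$ it would be interesting to have an analogue of Theorem \ref{main2}. Theorem \ref{largeq} shows that the dimension of a CSRD code can then be as small as $2$ while the maximum dimension is $n$.

\end{document}
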